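# The widest complete band gaps of two dimensional photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete band gap of a two dimensional photonic crystal must stop two polarizations that favor opposite geometries. We determine the limit that this conflict imposes. If $n_E$ bands of the E-polarization and $n_H$ bands of the H-polarization lie below a complete gap $(\omega_-,\omega_+)$, we prove that $\omega_+/\omega_-\le C(n_E/n_H)^{1/4}$. The constant $C$ does not depend on the lattice, the shape of the cylinders, or the dielectric contrast. An explicit crystal of cross-shaped and square cylinders attains the bound up to a constant factor, so the exponent is exact. When $n_E\le n_H$ we further prove that $\omega_+/\omega_-\le\sqrt2$.

## I. Introduction

A periodic dielectric can forbid the propagation of light over a whole range of frequencies. Such band gaps were proposed as a means of inhibiting spontaneous emission and of localizing light [1], and they now underlie many cavities, waveguides and fibers [2]. Two dimensional (2D) crystals are especially attractive because they are comparatively easy to make. In their plane the field splits into the E-polarization (TM) and the H-polarization (TE), and a gap is called complete if it stops both.

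Wide complete gaps are hard to obtain. Isolated rods favor gaps in the E-polarization, while connected veins favor gaps in the H-polarization [2]. Luan and Ye [3] derived the structure factors of many lattices and cylinder shapes, and found numerically a large complete gap at high frequency for cross-shaped holes in alumina. Other designs join rods with veins [4–6]. Numerical optimization has produced wide gaps for each polarization separately [7]. Cerjan and Fan [8] opened complete gaps between high bands of a supercell, and observed that these gaps need not widen as the contrast grows.

Much less is known about what no design can achieve. Figotin and Kuchment [9] proved that thin walls of high contrast produce gaps. Rechtsman and Torquato [10] gave a method for bounding the gap of each polarization for a given lattice and contrast. Comparison with the empty lattice, used recently by Itin [11], bounds $\omega_+/\omega_-$ for every structure, but that bound grows in proportion to the index contrast. For a single polarization some dependence on the contrast is unavoidable, since even its first gap can be made arbitrarily wide.

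In this paper we show that complete gaps behave differently. Their width is limited by the numbers of bands below them, whatever the materials, and we find the exact order of this limit. In particular, a very wide complete gap can occur only above many E bands. We know of no earlier bound of this kind.

Section II formulates the problem and states the results. The upper bound is derived in Section III, and a crystal attaining it is constructed in Section IV. Section V treats the case $n_E\le n_H$, and Section VI concludes with a comment on sonic crystals.

## II. Theory

### A. Band structures and statement of the results

Let $\epsilon(\mathbf r)$ be a scalar, measurable dielectric function, periodic on any 2D lattice and bounded between two positive numbers. The medium is nonmagnetic. With $\lambda=\omega^2/c_0^2$, the fields $u=E_z$ and $H=H_z$ obey

$$-\nabla^2u=\lambda\epsilon u,\qquad -\nabla\cdot(\epsilon^{-1}\nabla H)=\lambda H. \tag{1}$$

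The bands $\lambda_j^E(\mathbf k)$ and $\lambda_j^H(\mathbf k)$, $j=1,2,\dots$, are the min–max values of the quotients

$$\frac{\int|\nabla u|^2}{\int\epsilon|u|^2},\qquad \frac{\int\epsilon^{-1}|\nabla H|^2}{\int|H|^2} \tag{2}$$

over Bloch functions of wave vector $\mathbf k$ on the unit cell. An interval $(\lambda_-,\lambda_+)$ is a *complete gap of order* $(n_E,n_H)$ if, for every $\mathbf k$,

$$\lambda^E_{n_E}(\mathbf k),\ \lambda^H_{n_H}(\mathbf k)\ \le\ \lambda_-<\lambda_+\ \le\ \lambda^E_{n_E+1}(\mathbf k),\ \lambda^H_{n_H+1}(\mathbf k). \tag{3}$$

Both integers are at least one, and their ratio does not depend on the choice of unit cell. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

**Theorem 1.** *Every complete gap of every such crystal satisfies*

$$\frac{\omega_+}{\omega_-}\le C\left(\frac{n_E}{n_H}\right)^{1/4}. \tag{4}$$

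**Theorem 2.** *For every sufficiently large integer $m$, there is a binary crystal of polygonal cylinders on the square lattice with a complete gap of order $(4m-4,1)$ and $\omega_+/\omega_-\ge c\,m^{1/4}$.*

**Theorem 3.** *A complete gap with $n_E\le n_H$ satisfies $\omega_+/\omega_-\le\sqrt2$.*

### B. A relation between the two polarizations

Put $D_\pm=-i(\partial_x\pm i\partial_y)$, as in the familiar factorization of the 2D Pauli operator [12]. Let $\langle\cdot,\cdot\rangle$ be the unweighted scalar product on the cell. On Bloch functions $D_+^\dagger=D_-$ and $D_+D_-=-\nabla^2$. At every point,

$$|D_+H|^2+|D_-H|^2=2|\nabla H|^2. \tag{5}$$

Fix $\mathbf k$ in the Brillouin zone, and let $u_j$ be the E modes, orthonormal with weight $\epsilon$. Expanding $\epsilon^{-1}D_\mp H$ in these modes gives

$$\int\epsilon^{-1}|D_\mp H|^2=\sum_j|\langle D_\pm u_j,H\rangle|^2 .$$

For either sign, the functions $D_\pm u_j$ are orthogonal with squared norms $\lambda_j^E$. A function orthogonal to all of them is annihilated by $D_\mp$, so it is constant, and it is zero unless $\mathbf k=0$. Therefore

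$$\int\epsilon^{-1}|D_\mp H|^2\ge\lambda_+\int|H|^2\quad\text{if } H\perp D_\pm u_1,\dots,D_\pm u_{n_E}, \tag{6}$$

where at $\mathbf k=0$ we also require that $H$ have zero mean.

Suppose that $n_H>2n_E$, and take $\mathbf k\ne0$. Some nonzero combination of the first $n_H$ H modes then satisfies the conditions in (6) for both signs. By (5) its quotient is at least $\lambda_+$, contrary to (3). Hence every complete gap has

$$n_H\le2n_E. \tag{7}$$

## III. Derivation of the upper bound

We show that a wide gap in the E-polarization leaves room for very few H modes. The E modes below the gap will single out a region $B$, the background, that contains little dielectric material. We then prove that only the material in $B$ can lower the H bands appreciably.

Multiplying $\epsilon$ by a constant rescales both spectra equally, so we set $\lambda_+=1$ and $\lambda_-=\delta$. We work on an $L\times L$ supercell with periodic boundary conditions, that is, on a flat torus $X$. For $U\subset X$ let $|U|$ be its area and $\mu(U)=\int_U\epsilon$ its *mass*.

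### A. The map formed by the low E modes

On $X$, exactly $J=n_EL^2$ E modes have $\lambda\le\delta$, and the others have $\lambda\ge1$. Choose the former real and orthonormal with respect to $\mu$, and set

$$\Psi=(u_1,\dots,u_J):X\to\mathbb R^J,\qquad N=1+J\delta .$$

The map $\Psi$ is continuously differentiable by elliptic regularity, and

$$\int_X|\nabla\Psi|^2\le N. \tag{8}$$

For a unit vector $\hat v$ we have $\int(\hat v\cdot\Psi)^2d\mu=1$. Taking $\hat v=v/|v|$ gives

$$\mu\{|\Psi-v|\le s\}\le s^{-2}\quad\text{if }|v|\ge2s. \tag{9}$$

Maps of this kind, and estimates like (9), are also used in spectral partitioning [13].

The gap and the Cauchy–Schwarz inequality give, for a real function $\phi$ vanishing outside $U$,

$$\int\phi^2d\mu\le\Big|\int\phi\Psi\,d\mu\Big|^2+\int|\nabla\phi|^2\le\int_U|\Psi|^2d\mu\int\phi^2d\mu+\int|\nabla\phi|^2.$$

Consequently

$$\int\phi^2d\mu\le2\int|\nabla\phi|^2\quad\text{if }\int_U|\Psi|^2d\mu\le\tfrac12. \tag{10}$$

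### B. The mass of the background

We need a theorem of Grigor'yan, Netrusov and Yau [14], which builds on work of Korevaar [15]. On a flat torus it reads as follows. *For any finite nonatomic measure $\nu$ and any integer $p\ge1$, there are $p$ annuli $A_i=\{r_i\le\mathrm{dist}(\cdot,\mathbf x_i)<R_i\}$, with $r_i\ge0$, such that $\nu(A_i)\ge c\,\nu(X)/p$ and the annuli $2A_i=\{r_i/2\le\mathrm{dist}(\cdot,\mathbf x_i)<2R_i\}$ are disjoint.*

The constant depends only on the number of balls needed to cover a ball of twice the radius, so it is absolute here. Linear interpolation in the distance gives cutoffs $0\le\varphi_i\le1$, equal to one on $A_i$ and zero outside $2A_i$, with $\int|\nabla\varphi_i|^2\le8\pi$.

**Lemma 1.** *There is an absolute constant $b>0$ such that $\mu\{|\Psi|\le b\}\le CN$.*

*Proof.* Write $f(s)=\mu\{|\Psi|\le s\}$ and take $0<s<s'$. Let $w$ equal one for $|\Psi|\le s$, vanish for $|\Psi|\ge s'$, and be linear in $|\Psi|$ in between. By (8), $\int|\nabla w|^2\le e$, where $e=N/(s'-s)^2$.

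Apply the annulus theorem to the restriction of $\mu$ to $\{|\Psi|\le s\}$, with $p=\lfloor4s'^2f(s')\rfloor+1$. The integral of $|\Psi|^2d\mu$ over $\{|\Psi|\le s'\}$ is less than $p/4$, so fewer than $p/2$ of the sets $2A_i$ contribute more than $1/2$ to it. Likewise, fewer than $p/2$ of them contribute more than $2e/p$ to $\int|\nabla w|^2$. Some index $i$ is in neither class, and (10) applies to $w\varphi_i$:

$$\frac{c\,f(s)}p\le2\int|\nabla(w\varphi_i)|^2\le32\pi+\frac{8e}p .$$

Thus, with an absolute constant $C_1$,

$$f(s)\le C_1\Big[s'^2f(s')+1+\frac N{(s'-s)^2}\Big].$$

Choose $b$ so that $4b^2C_1=1/8$, and put $s_i=b(2-2^{-i})$. Then $f(s_i)\le\frac18f(s_{i+1})+C4^iN$. Since $f$ is bounded, iteration gives $f(b)\le CN\sum_{i\ge0}2^{-i}$. ∎

From now on, squares are closed and parallel to the axes. We use only squares of side at most $2\ell_0$. Here $\ell_0=\kappa L$, and $\kappa$ depends only on the lattice and is so small that a square of side $4\ell_0$ fits inside the supercell.

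We shall use Besicovitch's covering theorem repeatedly. If every point of a set is the center of a given square, then a subfamily covers the set with no point in more than $\beta$ squares. The constant $\beta\ge1$ is absolute. On $X$ this follows from the planar theorem applied to the supercell, at the cost of a factor nine in $\beta$.

Fix the absolute constants $\tau=b/33$ and $\theta=10^{-5}/\beta$. Define

$$V=\Big\{v\in\mathbb R^J:\int_{\{|\Psi-v|<4\tau\}}|\nabla\Psi|^2\ge(\theta\tau/13)^2\Big\},$$

$$B=\{|\Psi|\le b\}\cup\{\mathrm{dist}(\Psi,V)<3\tau\}.$$

Choose a maximal family of points $v_i\in V$ with mutual distances at least $8\tau$. By (8) it has at most $CN$ members. The sets $\{|\Psi-v_i|\le11\tau\}$ cover the second part of $B$. Those with $|v_i|<22\tau$ lie in $\{|\Psi|\le b\}$, and each of the others has mass at most $C$ by (9). With Lemma 1 this gives

$$\mu(B)\le CN. \tag{11}$$

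Separating the cases $|v|<2\tau$ and $|v|\ge2\tau$ in the same way, we find

$$\mu\big(\{|\Psi-v|<\tau\}\setminus B\big)\le\tau^{-2}\quad\text{for every }v\in\mathbb R^J. \tag{12}$$

### C. Squares on which the map is nearly constant

A *chord* of a square is a horizontal or vertical segment joining opposite sides. Families of parallel chords are measured by their transverse coordinate. A square of side $\ell$ is *flat with value $v$* if, in each direction, the chords along which $|\Psi-v|<\tau$ everywhere have measure at least $(1-\theta)\ell$. We call these its good chords.

**Lemma 2.** *If a square is flat with a value $v\notin V$, then the concentric square of twice the side is flat with some value.*

*Proof.* Let the larger square have side $\ell'=2\ell$. Put $z=\Psi-v$ and

$$\Phi=\big(\psi(|z|)\,z,\ \min(|z|,4\tau)\big)\in\mathbb R^{J+1},$$

where $\psi$ is one on $[0,2\tau]$, zero beyond $4\tau$, and linear in between. Then $|\nabla\Phi|\le3|\nabla\Psi|$, and $\Phi$ is constant where $|z|\ge4\tau$. Since $v\notin V$, we have $\|\nabla\Phi\|_2<3\theta\tau/13$.

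Let $\bar\Phi$ be the mean of $\Phi$ over the larger square. On each chord of that square,

$$\sup|\Phi-\bar\Phi|\le\int_{\rm chord}\big(|\Phi-\bar\Phi|/\ell'+|\nabla\Phi|\big).$$

Integrate over the chords of one direction. The Cauchy–Schwarz and Poincaré inequalities bound the result by $2\ell'\|\nabla\Phi\|_2<\theta\tau\ell'/2$. The Poincaré inequality is applied to each component, so $J$ does not enter. Hence $\sup|\Phi-\bar\Phi|<\tau/2$ except on chords of measure at most $\theta\ell'$ in each direction.

Because $3\theta<1$, one of the remaining chords contains a good chord of the smaller square. Take a point $\mathbf y_0$ on that good chord, so that $|z(\mathbf y_0)|<\tau$. Every point $\mathbf y$ on the remaining chords has $|\Phi(\mathbf y)-\Phi(\mathbf y_0)|<\tau$. The last component of $\Phi$ shows that $|z(\mathbf y)|<2\tau$. The other components then show that $|\Psi(\mathbf y)-\Psi(\mathbf y_0)|<\tau$. So the larger square is flat with value $\Psi(\mathbf y_0)$. ∎

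Fix a square $Q$ of side $\ell\le\ell_0$. For $\mathbf x\in Q$ and $j\ge0$, let $Q_j(\mathbf x)$ be the square with center $\mathbf x$ and side $2^{1-j}\ell$. It contains $Q$ when $j=0$, and by continuity it is flat for all large $j$. Repeated use of Lemma 2 gives, for every $\mathbf x$ and $j$, the alternative

$$Q_j(\mathbf x)\text{ is flat, or some }Q_i(\mathbf x),\ i>j,\text{ is flat with a value in }V. \tag{13}$$

### D. Level curves of the magnetic field

Let $H$ be real and smooth. By Sard's theorem, for almost every $s$ the set $Q\cap\{H=s\}$ consists of finitely many disjoint simple curves across which $H-s$ changes sign. Each is closed or joins two points of the boundary of $Q$. We call such levels regular.

**Lemma 3.** *There is a set $T\subset Q$, independent of $H$ and $s$, with $\mu(T)\le\mu(B\cap Q)+\tau^{-2}$ and the following property. If $s$ is regular, and $\{H<s\}$ and $\{H>s\}$ each occupy at least $1/64$ of $Q$, then $T\cap\{H=s\}$ has length at least $c\ell$.*

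*Proof.* We distinguish two cases.

*Case 1: some $Q_0(\mathbf x)$ is flat, with value $v$.* Take $T=Q\cap\{|\Psi-v|<\tau\}$. The mass bound is (12). In each direction, the chords of $Q$ not contained in $T$ have measure at most $2\theta\ell$.

Suppose that $T\cap\{H=s\}$ has length less than $\theta\ell$. Then chords of measure at least $(1-3\theta)\ell$ in each direction miss the level set. Their union is connected, so $H-s$ has one sign on it. It covers more than $63/64$ of $Q$, which is a contradiction.

*Case 2: no $Q_0(\mathbf x)$ is flat.* Take $T=B\cap Q$, and put

$$Z=Q\cap\{\mathrm{dist}(\Psi,V)\ge\tau\}.$$

By (13), every point of $Q$ is the center of a square of side at most $\ell$ that is flat with a value in $V$. At most a fraction $\theta$ of such a square lies in $Z$. Besicovitch's theorem therefore gives

$$|Z|\le4\beta\theta|Q|. \tag{14}$$

For a curve $\gamma$ of the level set, let $d_\gamma$ be the larger of its horizontal and vertical extents. Choose $j=j(\gamma)\ge0$ so that the squares $Q_j$ have side in $[2d_\gamma,4d_\gamma)$. Then $\gamma\subset Q_j(\mathbf x)$ for every $\mathbf x\in\gamma$. Call $\gamma$ *visible* if, for every $\mathbf x\in\gamma$, some $Q_i(\mathbf x)$ with $i\ge j$ is flat with a value at distance less than $2\tau$ from $V$.

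Let $\gamma$ be visible, and let $q$ be one of these squares, of side $\ell'$. Along one of the axes, the curve reaches a distance at least $d_\gamma/2>\ell'/8$ from the center of $q$. Thus $\gamma\cap q$ has a projection of length at least $\ell'/8$. The good chords of $q$ lie in $B$, so $\gamma\cap q\cap B$ has length at least $(1/8-\theta)\ell'\ge\ell'/10$. Cover $\gamma$ by such squares with overlap at most $\beta$. Their sides add up to at least $d_\gamma$, and hence

$$\mathrm{length}(\gamma\cap B)\ge\frac{d_\gamma}{10\beta}\quad\text{for visible }\gamma. \tag{15}$$

For a visible curve, put $K_\gamma=Q_j(\mathbf x)$ with any $\mathbf x\in\gamma$.

If $\gamma$ is not visible, take a point $\mathbf x\in\gamma$ at which the condition fails, and again put $K_\gamma=Q_j(\mathbf x)$. By (13) this square is flat, and its value is at distance at least $2\tau$ from $V$. The parts of its good chords inside $Q$ therefore lie in $Z$. At least a quarter of $K_\gamma$ is inside $Q$, so

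$$|K_\gamma\cap Z|\ge(\tfrac14-\theta)|K_\gamma|\ge\tfrac15|K_\gamma|.$$

By Vitali's lemma, these finitely many squares have a disjoint subfamily whose threefold dilates cover them. By (14), their union has area at most $45|Z|<|Q|/128$.

On the other hand, the union of all the $K_\gamma$ has area at least $|Q|/64$. This is clear if one of them has side at least $\ell$. Otherwise each set $Q\setminus K_\gamma$ is connected, and so it lies on one side of $\gamma$. Label the two sides of each curve by $\pm1$. The sign of $H-s$ is the product of these labels, up to an overall sign. It is therefore constant on $Q\setminus\bigcup K_\gamma$, and $\bigcup K_\gamma$ contains $Q\cap\{H<s\}$ or $Q\cap\{H>s\}$.

It follows that the visible curves satisfy $16\sum d_\gamma^2\ge\ell^2/128$, and so $\sum d_\gamma\ge\ell/46$. Summing (15) completes the proof. ∎

### E. A Poincaré inequality that involves only the background

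Write $\sigma(U)=\int_U\epsilon^{-1}|\nabla H|^2$, and let $H_Q$ be the unweighted mean of $H$ over $Q$.

**Lemma 4.** *There is an absolute constant $C_2$ such that, for every square $Q$ of side at most $\ell_0$ and every $H$ of finite energy,*

$$\int_Q|H-H_Q|^2\le C_2\,[1+\mu(B\cap Q)]\,\sigma(Q). \tag{16}$$

*Proof.* We combine Lemma 3 with the standard truncation and good-$\lambda$ arguments [16]. It suffices to treat a smooth real $H$ whose median on $Q$ is zero. Put $M=1+\mu(B\cap Q)$.

Let $t>0$, and let $q\subset Q$ be a square of which $\{H\le t\}$ and $\{H>2t\}$ each occupy at least $1/64$. Apply Lemma 3 to $q$, and integrate over the levels $t<s<2t$. The coarea formula and the Cauchy–Schwarz inequality give

$$c\,t\,|q|^{1/2}\le\int_{T\cap\{t<H<2t\}}|\nabla H|\le\big[CM\,\sigma(q\cap\{t<H<2t\})\big]^{1/2}. \tag{17}$$

Let $\alpha(t)=|Q\cap\{H>t\}|$. Up to a null set, $Q\cap\{H>2t\}$ is covered by the maximal dyadic subsquares $q$ of $Q$ in which its density exceeds $1/64$. If $\{H\le t\}$ occupies at least half of such a square, (17) applies to it.

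Otherwise $q\ne Q$, because the median is zero. By maximality, the density of $\{H>2t\}$ in $q$ is then at most $1/16$, while that of $\{H>t\}$ exceeds $1/2$. Adding the contributions of both kinds of square gives

$$\alpha(2t)\le\tfrac18\alpha(t)+CMt^{-2}\sigma(Q\cap\{t<H<2t\}).$$

Multiply by $4t^2$ and sum over $t=2^i$, $i\in\mathbb Z$. The finite quantity $\Sigma=\sum_i4^i\alpha(2^i)$ satisfies $\Sigma\le\frac12\Sigma+CM\sigma(Q)$. Hence

$$\int_{Q\cap\{H>0\}}H^2\le4\Sigma\le CM\sigma(Q).$$

The same argument applies to $-H$, and subtracting the mean can only decrease $\int_QH^2$. ∎

### F. Counting the H modes

Put $c_1=1/(4\beta C_2)$ and let $0<\lambda\le c_1$. About each point of $X$, take the largest square $Q$ with side at most $\ell_0$ and $\mu(B\cap Q)\le c_1/\lambda$. One of these two conditions holds with equality. A Besicovitch subcover therefore has at most

$$P=\beta\Big(\frac{\lambda\,\mu(B)}{c_1}+\frac{|X|}{\ell_0^2}\Big)$$

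members. If $H$ has zero mean on each member, (16) gives $\int_X|H|^2\le\sigma(X)/(2\lambda)$. By the min–max principle, at most $P$ eigenvalues of the H-polarization are less than or equal to $\lambda$. Using (11),

$$\#\{\text{H modes on }X\text{ with eigenvalue}\le\lambda\}\le C\lambda\,(1+n_EL^2\delta)+\beta|X|/\ell_0^2 . \tag{18}$$

The last term does not depend on $L$.

If $\delta\le c_1$, take $\lambda=\delta$. The left side of (18) is then $n_HL^2$. Dividing by $L^2$ and letting $L\to\infty$ gives

$$n_H\le C\,n_E\,\delta^2 .$$

If $\delta>c_1$, the same inequality follows from (7), with $C=2/c_1^2$. Since $\delta=(\omega_-/\omega_+)^2$, Theorem 1 is proved.

We add two remarks.

1. The derivation of (18) used only the gap in the E-polarization. Any such gap therefore limits the average number $N_H(\lambda)$ of H bands below $\lambda$:
$$N_H(\lambda)\le C\,n_E\,\frac{\lambda\lambda_-}{\lambda_+^2}\qquad(\lambda\le c_1\lambda_+).$$

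2. No symmetry, connectivity or minimum feature size was assumed. The bound covers graded media, multicomponent crystals, and periodic approximants of quasicrystals or disordered networks.

## IV. An analytic example

### A. Square lattice with crosses and square cylinders

Take the cell $\Omega=[0,1]^2$ and a large integer $m$, and define

$$h=\frac1m,\qquad\Lambda=\sqrt m,\qquad a=\frac h2e^{-\Lambda},\qquad\chi=\frac1{a^2},\qquad t=\Lambda a^2 .$$

For large $m$ we have $t<a<h/8$. Moreover,

$$\chi a^2=1,\qquad\chi t=\Lambda,\qquad\chi t\,h\Lambda=1. \tag{19}$$

Divide $\Omega$ into $m^2$ square tiles of side $h$. At the center of each of the $4m-4$ tiles that touch $\partial\Omega$, place a square rod of side $a$. Let $W$ be the frame consisting of the points of $\Omega$ within distance $t$ of $\partial\Omega$. Set $\epsilon=\chi$ in the rods and in $W$, and $\epsilon=1$ elsewhere.

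The frames of neighboring cells form veins of thickness $2t$. In the classification of [3], this is the square-cross pattern with touching arms, together with translates of the square-square pattern.

### B. The lower edge of the gap

Let $\rho$ be the distance from the center of a rod. Consider the function equal to one for $\rho\le a$, to $\Lambda^{-1}\ln[h/(2\rho)]$ for $a\le\rho\le h/2$, and to zero beyond. It has $\int|\nabla u|^2=2\pi/\Lambda$ and $\int\epsilon|u|^2\ge1$. The $4m-4$ functions of this form do not overlap.

For the other polarization, take $H=\min\{1,\mathrm{dist}(\mathbf r,\partial\Omega)/t\}$. Its quotient (2) is at most $4/[\chi t(1-2t)^2]$, which is below $2\pi/\Lambda$ for large $m$.

All these functions vanish on $\partial\Omega$, so they are admissible for every $\mathbf k$. Thus

$$\lambda^E_{4m-4}(\mathbf k),\ \lambda^H_1(\mathbf k)\le2\pi/\Lambda. \tag{20}$$

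### C. The upper edge for the E-polarization

Impose the $4m-4$ conditions that $u$ have zero mean on every rod. Let $q$ be a tile containing a rod, and put $I_q=\int_q|\nabla u|^2$. The Poincaré inequality on the rod gives

$$\chi\int_{\rm rod}|u|^2\le\chi a^2I_q/\pi^2=I_q/\pi^2.$$

Next consider the mean of $u$ on circles about the center of the rod. By the trace and Poincaré inequalities and scale invariance, the mean at radius $a$ is at most $C\sqrt{I_q}$ in modulus. For the same reason, the mean at radius $h/2$ differs from the tile mean $u_q$ by at most $C\sqrt{I_q}$. Radial integration and the Cauchy–Schwarz inequality show that the two circle means differ by at most $\sqrt{\Lambda I_q/(2\pi)}$. Hence $|u_q|^2\le C\Lambda I_q$.

On any chord of $q$, the trace inequality gives $\int|u-u_q|^2\le ChI_q$. Therefore

$$\int_{\rm chord}|u|^2\le Ch\Lambda I_q. \tag{21}$$

The set $W\cap q$ is a union of chords of total measure at most $2t$. By (19) and (21),

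$$\chi\int_{W\cap q}|u|^2\le C\chi t\,h\Lambda\,I_q=CI_q .$$

Finally, summing (21) along $\partial\Omega$ gives $\int_{\partial\Omega}|u|^2\le C\int_\Omega|\nabla u|^2$, since $h\Lambda\le1$. Friedrichs' inequality on the unit square then gives $\int_\Omega|u|^2\le C\int_\Omega|\nabla u|^2$.

Adding the contributions of the rods, the frame and the air, we obtain $\int\epsilon|u|^2\le C\int|\nabla u|^2$. Hence

$$\lambda^E_{4m-3}(\mathbf k)\ge c\quad\text{for all }\mathbf k. \tag{22}$$

### D. The upper edge for the H-polarization

Let $U$ be the air region of the cell. Extend the restriction of $H$ to $U$ to a function $\tilde H$ on $\Omega$ with

$$\int_\Omega|\nabla\tilde H|^2\le C\int_U|\nabla H|^2 .$$

To fill a rod, use a rescaled copy of one fixed extension operator that preserves constants, acting on the collar between the rod and the concentric square of side $2a$. The Dirichlet integral is scale invariant, so the constant is absolute. To fill $W$, reflect across its inner sides.

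The difference $H-\tilde H$ vanishes in $U$. The rods and the frame have width at most $a$, so the Poincaré inequality gives

$$\int_\Omega|H-\tilde H|^2\le Ca^2\int_{\Omega\setminus U}\big(|\nabla H|^2+|\nabla\tilde H|^2\big)\le C\int_\Omega\epsilon^{-1}|\nabla H|^2 .$$

The last step uses $a^2=1/\chi$. Applying the Poincaré inequality on $\Omega$ to $\tilde H$ as well, we obtain $\int|H-H_\Omega|^2\le C\int\epsilon^{-1}|\nabla H|^2$. The single condition $H_\Omega=0$ therefore yields

$$\lambda_2^H(\mathbf k)\ge c\quad\text{for all }\mathbf k. \tag{23}$$

For large $m$, Eqs. (20), (22) and (23) show that $(2\pi/\sqrt m,\ c)$ is a complete gap of order $(4m-4,1)$. Its frequency ratio is at least $c\,m^{1/4}$, which proves Theorem 2.

The same estimates have two further consequences.

1. Neither polarization obeys a bound like (4) by itself. If the rods are removed, the estimates $\lambda_1^H\le2\pi/\Lambda$ and $\lambda_2^H\ge c$ remain valid. If instead the cell contains only one central rod, with $a=e^{-\Lambda}/2$ and $\chi a^2=\Lambda$, the estimates with $q=\Omega$ give $\lambda_1^E\le2\pi/\Lambda^2$ and $\lambda_2^E\ge c/\Lambda$. Each first gap can thus be made arbitrarily wide.

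2. The example shows where the exponent comes from. To lower the first H band by a factor $\Lambda$, the veins need a mass of order $\Lambda$. One rod holds down the electric field on a vein mass of order $1/\Lambda$. About $\Lambda^2\sim(\omega_+/\omega_-)^4$ rods are therefore used, and each contributes one E band.

## V. An explicit bound for $n_E\le n_H$

We now prove Theorem 3. Suppose that $n_E\le n_H$ and $\lambda_-<\lambda_+/2$. Let $H_1,\dots,H_{n_H}$ span the H modes below the gap. By (5) and (6), for $\mathbf k\ne0$ no nonzero combination of the $H_i$ is orthogonal to all of $D_+u_1,\dots,D_+u_{n_E}$. This forces $n_E=n_H=n$, and it makes the matrix

$$\mathcal M_{ij}(\mathbf k)=\langle H_i,D_+u_j\rangle,\qquad1\le i,j\le n,$$

invertible for every $\mathbf k\ne0$ in the Brillouin zone.

An isolated group of bands with time reversal symmetry has zero Chern number in two dimensions, and it admits a basis that is continuous and periodic in $\mathbf k$ [17]. This applies to both polarizations, because $\epsilon$ is real. In such bases, $\det\mathcal M$ is a continuous function on the Brillouin torus with no zero away from $\mathbf k=0$. Its winding number on a small circle about $\mathbf k=0$ equals that along the zone boundary, where opposite sides cancel. The winding number is therefore zero.

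We can also compute this number locally. A continuous change of basis on a disk about $\mathbf k=0$ does not alter it. The lowest eigenvalue of each polarization is simple at $\mathbf k=0$, so on a small disk we may take the lowest modes in the form

$$u_1=e^{i\mathbf k\cdot\mathbf r}[1+O(k^2)],\qquad H_1=e^{i\mathbf k\cdot\mathbf r}[1+O(k)],$$

with errors measured in the Sobolev norm of order one. There is no first order term in $u_1$, because the perturbation $-2i\mathbf k\cdot\nabla$ annihilates constants. Choose the other basis functions orthogonal to these modes in the respective scalar products.

Then $D_+u_1=e^{i\mathbf k\cdot\mathbf r}[k_x+ik_y+O(k^2)]$. The first column of $\mathcal M$, divided by $k_x+ik_y$, tends to $(A,0,\dots,0)^T$, where $A$ is the cell area. Hence

$$\frac{\det\mathcal M(\mathbf k)}{k_x+ik_y}\longrightarrow A\,\det\big[\mathcal M_{ij}(0)\big]_{i,j\ge2}\qquad(\mathbf k\to0).$$

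For $n=1$ the last determinant is one. For $n>1$ it is nonzero. Otherwise some nonzero combination of $H_2,\dots,H_n$ at $\mathbf k=0$, which has zero mean, would satisfy the conditions of (6), and we would have $\lambda_-\ge\lambda_+/2$.

The winding number is thus equal to one. This contradiction proves $\lambda_+\le2\lambda_-$, which is Theorem 3.

In particular, a complete gap directly above the first E band has a gap to midgap ratio of at most $6-4\sqrt2\approx34.3\%$, for any materials.

## VI. Summary

We have found how wide a complete gap of a given order can be in a 2D photonic crystal. Among all lattices and all isotropic dielectric functions, the supremum of $\omega_+/\omega_-$ over gaps with $n_E/n_H\le r$ lies between $c\,r^{1/4}$ and $C\,r^{1/4}$ for all large $r$. Binary crystals of crosses and squares reach this order. For $n_E\le n_H$ the ratio cannot exceed $\sqrt2$.

The constant in (4) is large, and its best value remains open, as does the sharpness of $\sqrt2$. The example of Section IV uses the contrast $4m^2e^{2\sqrt m}$. It establishes the exponent and is not a design for optical materials.

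The two equations (1) also describe sound. The first corresponds to a fluid of uniform density and periodic compressibility, and the second to a fluid of periodic density and uniform compressibility. Such a sonic crystal has to stop only one wave, so by the first remark of Section IV its lowest gap can be arbitrarily wide. The limit (4) arises for light because a single function $\epsilon$ must serve in both equations.
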